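\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gr}{\Gamma}
\newcommand{\osc}{\operatorname{osc}}

\title{Exact logical characterization of distances\\ for real-time probabilistic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Jagadeesan and Panangaden defined a bisimulation pseudometric $m_k$ for finite generalized semi-Markov processes, together with a real-valued modal logic. For discount factors $k\le\frac12$ they showed that the logical distance $d_k$ induces the same uniformity as $m_k$.

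We show that, after a change to one modality, the logical distance is equal to $m_k$. This holds for every $0<k\le1$. It also holds for a class of strong Markov processes that includes all conservative Feller processes, with or without jumps. We assume no continuity in the initial state.

For the original logic and every $k<1$ we prove $m_k\le d_k\le m_k(2+\log_{1/k}(1/m_k))$. Among bounds that do not depend on the process, this is asymptotically optimal to within a factor of two. For $k=1$ we give a process with two locations and two clocks on which $d_k$ and $m_k$ induce different topologies. So the original theorem holds precisely for $k<1$.
\end{abstract}

\section{Introduction}

A behavioural distance can be specified in two ways. A fixed point definition supplies upper bounds, by coinduction. A real-valued logic supplies lower bounds, by exhibiting a formula that takes different values at two states. When the two specifications give the same number, both proof methods are complete.

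For discrete time this agreement is well understood. It goes back to Desharnais, Gupta, Jagadeesan and Panangaden~\cite{DGJP04} and to van Breugel and Worrell~\cite{vBW05}. It has since been put in a general coalgebraic form~\cite{FGH23} and extended to analytic state spaces~\cite{LBK25}. In continuous time there are two main lines of work.
\begin{itemize}
\item Gupta, Jagadeesan and Panangaden~\cite{GJP06} treat finite generalized semi-Markov processes (GSMPs). They compare traces with the Skorohod $J_2$ metric, so that a jump may be matched by a jump at a nearby time. Their main theorem~\cite[Section~9]{GJP06} says that, for a discount factor $k\le\frac12$, the fixed point metric $m_k$ and the logical metric $d_k$ induce the same uniformity.
\item Chen, Clerc and Panangaden obtain exact characterizations of two metrics that compare processes at equal times. The first is built from the transition kernels of a Feller process~\cite{CCP25a}. The second is built from traces~\cite{CCP23,CCP25b}. It requires continuous traces, whose law depends continuously on the initial state. Both results discount time $t$ by a factor $c^t$ with $c<1$.
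\end{itemize}
Neither line gives an exact characterization of a trace-based metric in the presence of jumps, or in the absence of discounting. This paper gives one.

Firstly, we identify the reason that $d_k$ and $m_k$ differ. A $J_2$ metric has to combine an error in time with an error in state. The metric of~\cite{GJP06} takes their maximum, whereas the logic of~\cite{GJP06} in effect takes their sum. Each choice has its own fixed point and its own modality. Theorem~\ref{thm:main} shows that in each case the logical distance equals the fixed point, for all $0<k\le 1$. Thus $m_k$ has an exact logic, and $d_k$ has an exact coinduction principle.

Secondly, the same theorem holds for continuous state spaces, a direction left for future work in~\cite{GJP06}. We need only the Markov property at stopping times and just before predictable times. Theorems of Hennessy--Milner type need some substitute for finite branching, and we obtain it from the path regularity of optional projections. The method also applies to the trace metric of~\cite{CCP23,CCP25b}. There it removes the continuity of traces, the continuity in the initial state and the restriction $c<1$ (Theorem~\ref{thm:sync}).

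Thirdly, we replace equality of uniformities by explicit inequalities. For all $0<k\le l<1$,
\[
m_k\le d_k\le m_k\Bigl(2+\log_{1/k}\frac1{m_k}\Bigr)
\qquad\text{and}\qquad
m_k\le m_l\le m_k^{\log l/\log k}.
\]
The first of these extends the theorem of~\cite{GJP06}, with its logic unchanged, to all $k<1$.

Finally, we show that the original logic can do little better. Finite GSMPs attain the logarithmic loss to within an asymptotic factor of two. At $k=1$, a single finite GSMP has pairs of states with $m_1$ arbitrarily small and $d_1=1$. There is a related comparison between accumulating and maximum-lead distances for non-probabilistic systems; see~\cite{HMP05} and~\cite[Theorem~2.18]{Fah22}. Those distances are also inequivalent without discounting, but with discounting they are Lipschitz equivalent.

Several ingredients are borrowed. The metric $m_k$ and the two-sorted logic come from~\cite{GJP06}. The new modality is a timed version of the usual one in fuzzy modal logic, as in~\cite{WSPK18}. Approximating Lipschitz functions by formulas is the method of~\cite{vBW05}. Regularizing a process through conditional expectations of its future is the idea behind Knight's prediction process~\cite{Kni75} and the adapted functions of Hoover and Keisler~\cite{HK84}. Our proofs do not rely on any result of~\cite{GJP06}.

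Sections~\ref{sec:proc} and~\ref{sec:pseudo} describe the processes and the liftings of pseudometrics, and Section~\ref{sec:fix} defines the fixed points. Section~\ref{sec:expr} introduces the logics and studies their behaviour along traces. The exact characterization is in Section~\ref{sec:char}, the inequalities are in Section~\ref{sec:unif}, and the two examples are in Section~\ref{sec:ex}.

\section{Real-time probabilistic processes}\label{sec:proc}

The following data are common to our two classes of models.

\begin{definition}
A \textbf{process} consists of:
\begin{enumerate}
\item standard Borel spaces $S$ of states and $\Omega$ of traces;
\item a countable set $AP$ of Borel functions $S\to[0,1]$, the propositions;
\item Borel maps $f\mapsto f(0-)$ and $f\mapsto f(t)$, for $t\ge0$, from $\Omega$ to $S$;
\item for each trace $f$, a graph $\Gr(f)\subseteq[0,\infty)\times S$ that contains $(0,f(0-))$ and every $(t,f(t))$;
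\item a Markov kernel $x\mapsto P_x$ from $S$ to $\Omega$.
\end{enumerate}
\end{definition}

We write $E_x$ for expectation under $P_x$. A function on $\Omega$ is called \emph{measurable} if it is measurable for the completion of every $P_x$.

\subsection{Generalized semi-Markov processes}

We use the model of~\cite{Whi80,GJP06}. There are finitely many locations, and each assigns the value $0$ or $1$ to every proposition. A location has a finite nonempty set of clocks, which decrease at constant positive rates that may depend on the location. When a clock reaches $0$, the next location is drawn from a distribution determined by that clock and the current location. Unexpired clocks that also belong to the next location keep their values. Its other clocks are set independently according to continuous densities.

A \emph{generalized state} $x$ is a location together with positive clock values such that a unique clock expires first. We write $\cT(x)$ for the time until it does, and $x\ominus s$ for the generalized state reached after time $s<\cT(x)$. We discard the generalized states from which a later tie between expiring clocks, or a Zeno run, has positive probability. The rest form a Borel set $S$, closed under $\ominus$ and almost surely closed under transitions.

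A trace $f$ is a sequence $x_0,x_1,\dots$ in $S$ such that the times $T_j=\sum_{i<j}\cT(x_i)$ tend to infinity. We put
\[
f(t)=x_j\ominus(t-T_j)\qquad(T_j\le t<T_{j+1})
\]
and $f(0-)=f(0)$. The graph is $\Gr(f)=\{(t,f(t)):t\ge0\}$, and $P_x$ is the law of the run from $x$.

\subsection{Cadlag Markov processes}

Let $S$ be a Polish space and let the propositions be continuous. A trace is a cadlag function $f:[0,\infty)\to S$, that is, a right-continuous function with left limits, together with a point $f(0-)\in S$. The graph includes the left limits:
\[
\Gr(f)=\{(t,f(t)):t\ge0\}\cup\{(t,f(t-)):t\ge0\}.
\]
There are two shifts, $\theta_sf$ and $\theta_{s-}f$. Both take the value $f(s+t)$ at time $t\ge0$. Their values at $0-$ are $f(s)$ and $f(s-)$ respectively. Given $x$, let $(\cA_t)$ be the usual augmentation under $P_x$ of the filtration generated by the trace.

\begin{definition}
Such a process is a \textbf{cadlag Markov process} if, for every $x$, we have $f(0-)=x$ $P_x$-almost surely, and every bounded Borel $G:\Omega\to\mathbb R$ satisfies:
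\begin{itemize}
\item[(M1)] $E_x[G(\theta_Tf)\mid\cA_T]=E_{f(T)}G$ for every finite stopping time $T$;
\item[(M2)] $E_x[G(\theta_{T-}f)\mid\cA_{T-}]=E_{f(T-)}G$ for every predictable time $T$ with $0<T<\infty$.
\end{itemize}
\end{definition}

Condition (M1) is the strong Markov property. If the process is quasi-left-continuous, then $f(T-)=f(T)$ almost surely at the times in (M2), and (M2) follows from (M1). So the class contains every conservative Hunt process on $S$ with a Borel transition function. In particular it contains the conservative Feller processes on locally compact spaces with a countable base, including L\'evy processes and Feller jump diffusions. Condition (M2) also allows forced jumps, as in hybrid systems, if the point from which the jump is taken is a state that jumps at once. This is the reason for distinguishing $f(0-)$ from $f(0)$.

\section{Pseudometrics}\label{sec:pseudo}

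Pseudometrics on states and on traces take values in $[0,1]$ and are ordered pointwise. We impose no measurability or continuity on them. A real function $h$ is \emph{$m$-nonexpansive} if $|h(x)-h(y)|\le m(x,y)$ for all $x,y$.

\subsection{Wasserstein metric}

For a pseudometric $D$ on $\Omega$, let
\[
W(D)(P_x,P_y)=\sup_h|E_xh-E_yh|,
\]
where $h:\Omega\to[0,1]$ ranges over the measurable $D$-nonexpansive functions. This is a pseudometric in $(x,y)$ and is monotone in $D$. If $\rho$ is a coupling of $P_x$ and $P_y$, and $Z$ is a random variable with $D\le Z$ $\rho$-almost surely, then
\begin{equation}\label{eq:weak}
W(D)(P_x,P_y)\le\int Z\,d\rho .
\end{equation}

We use two standard facts.
\begin{itemize}
\item \emph{Kantorovich--Rubinstein duality}~\cite[Theorem~5.10]{Vil09}. Let $\mu,\nu$ be probability measures on a compact metric space $(K,c)$ with $c\le1$. Then some coupling $\rho$ satisfies $\int c\,d\rho=\sup_\phi|\int\phi\,d\mu-\int\phi\,d\nu|$, where $\phi:K\to[0,1]$ ranges over the nonexpansive functions.
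\item \emph{Lifting of couplings.} If $\iota$ is a Borel map between standard Borel spaces, every coupling of $\iota_*\mu$ and $\iota_*\nu$ is the image of a coupling of $\mu$ and $\nu$. (Sample the two images, and then sample from the conditional laws of $\mu$ and $\nu$ given $\iota$.)
\end{itemize}

The next lemma asks for separability of a class of functions, but not of the pseudometric that the class induces. This matters because $J_2$ metrics over unbounded time are usually not separable. Similar passages to increasing limits of costs appear in~\cite{CCP23,LBK25}.

\begin{lemma}\label{lem:dual}
Let $\cH$ be a nonempty set of measurable functions $\Omega\to[0,1]$, separable in the supremum norm. Suppose that $\cH$ is closed under $\min$ and under composition with nonexpansive maps $[0,1]\to[0,1]$. Put $D(f,g)=\sup_{G\in\cH}|G(f)-G(g)|$. Then for all $x,y$ there is a coupling $\rho$ of $P_x$ and $P_y$ with
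\[
\int D\,d\rho=\sup_{G\in\cH}|E_xG-E_yG|.
\]
\end{lemma}

\begin{proof}
Call the right side $\sigma$, and let $G_1,G_2,\dots$ be dense in $\cH$. Then $D(f,g)=\sup_i|G_i(f)-G_i(g)|$. So $\int D\,d\rho$ is defined for every coupling $\rho$, and it is at least $\sigma$.

Choose a Borel map $\iota:\Omega\to K=[0,1]^{\mathbb N}$ that equals $(G_i)_i$ outside a set that is null for both $P_x$ and $P_y$. On $K$ put $c_n(a,b)=\max_{i\le n}|a_i-b_i|$.

Let $\phi:[0,1]^n\to[0,1]$ be nonexpansive for the maximum metric, and let $N$ be a finite $\epsilon$-net of $[0,1]^n$. The function
\[
\phi_N(a)=\min_{z\in N}\,\max_{i\le n}\,\min\bigl(1,\phi(z)+|a_i-z_i|\bigr)
\]
satisfies $\phi\le\phi_N\le\phi+2\epsilon$. Moreover $\phi_N(G_1,\dots,G_n)\in\cH$, since $\max$ is definable from $\min$ and $r\mapsto1-r$. Hence the expectations of $\phi(G_1,\dots,G_n)$ under $P_x$ and $P_y$ differ by at most $\sigma$.

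Let $C_n$ be the set of couplings of $\iota_*P_x$ and $\iota_*P_y$ under which the integral of $c_n$ is at most $\sigma$. It is nonempty, by duality on $[0,1]^n$ and lifting along the projection $K\to[0,1]^n$. The sets $C_n$ are weakly compact and decreasing, so they have a common element. By monotone convergence, the integral of $\sup_nc_n$ under this element is at most $\sigma$. Lift it along $\iota$ to obtain $\rho$.
\end{proof}

\subsection{Skorohod $J_2$ metrics}

From now on $\oplus$ stands for either the maximum $\vee$ or the sum $+$.

\begin{definition}
Let $m$ be a pseudometric on $S$. Then $J^\oplus(m)(f,g)$ is the Hausdorff distance between $\Gr(f)$ and $\Gr(g)$, where the distance from $(t,x)$ to $(u,y)$ is $|t-u|\oplus m(x,y)$.
\end{definition}

Every $(t,x)$ is within distance $1$ of $(t,g(t))$, so $J^\oplus(m)\le1$. The map $J^\oplus$ is monotone, and $J^\vee(m)\le J^+(m)$. The lifting used in~\cite{GJP06} is $J^\vee$.

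\section{Fixed point definition of the metrics}\label{sec:fix}

Put $\pi(x,y)=\sup_{p\in AP}|p(x)-p(y)|$, and fix $0<k\le1$.

\begin{definition}
For a pseudometric $m$ on $S$, let
\[
\cF_k^\oplus(m)(x,y)=\max\bigl(\pi(x,y),\ k\,W(J^\oplus(m))(P_x,P_y)\bigr).
\]
We write $m_k^\oplus$ for the least fixed point of $\cF_k^\oplus$, and $m_k$ for $m_k^\vee$.
\end{definition}

The pseudometrics form a complete lattice and $\cF_k^\oplus$ is monotone. So the least fixed point exists, and it satisfies the coinduction principle
\begin{equation}\label{eq:coind}
\cF_k^\oplus(m)\le m\quad\Longrightarrow\quad m_k^\oplus\le m .
\end{equation}
For a GSMP, $m_k$ is the metric of~\cite{GJP06}. That paper reverses the order and so calls it a maximum fixed point. It also builds the condition $m\ge\pi$ into the lattice.

With $k$ and $\oplus$ understood, the \emph{iterates} are $m^{(0)}=0$ and $m^{(n+1)}=\cF_k^\oplus(m^{(n)})$. They increase and are bounded by $m_k^\oplus$.

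\section{Function expressions}\label{sec:expr}

\begin{definition}
State expressions $F$ and path expressions $G$ are generated by
\begin{align*}
F&::=\mathbf 1\mid p\mid\min(F,F)\mid h\circ F\mid{\textstyle\int}G,\\
G&::=\Box_tF\mid\min(G,G)\mid h\circ G,
\end{align*}
where $p\in AP$, $t\ge0$, and $h:[0,1]\to[0,1]$ is nonexpansive. Given $k$ and $\oplus$, they denote $[0,1]$-valued functions on $S$ and on $\Omega$. The modalities are interpreted by
\[
({\textstyle\int}G)(x)=k\,E_xG,
\qquad
(\Box_tF)(f)=\inf_{(u,y)\in\Gr(f)}\bigl(|t-u|\oplus F(y)\bigr),
\]
and the other constructs pointwise. The logical distance is
\[
d_k^\oplus(x,y)=\sup_F|F(x)-F(y)|.
\]
We write $d_k$ for $d_k^+$.
\end{definition}

The dual modality $1-\Box_t(1-F)$ is
\[
\sup_{(u,y)\in\Gr(f)}\bigl(F(y)-|t-u|\bigr)\ \text{ for }+,
\qquad
\sup_{(u,y)\in\Gr(f)}\min\bigl(F(y),1-|t-u|\bigr)\ \text{ for }\vee.
\]
The first is the modality $\mathcal L(F)(t)$ of~\cite{GJP06}. So $d_k$ is the logical metric of that paper, there defined for $k\le\frac12$.

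The expression $\int G$ has a meaning only if $G$ is measurable. We check this below for both classes of processes, along with our substitute for finite branching.

\begin{definition}
A trace $g$ is \textbf{saturated} if the following holds. For every $\epsilon>0$ and every sequence $(t_j,y_j)$ in $\Gr(g)$ with bounded times, there are a point $(u,y)\in\Gr(g)$ and a subsequence along which
\[
\limsup|t_j-u|\le\epsilon
\quad\text{and}\quad
\limsup|F(y_j)-F(y)|\le\epsilon\ \text{ for every state expression }F.
\]
A process is \textbf{regular} if, for all $k$ and $\oplus$, every path expression is measurable and, for every $x$, $P_x$-almost every trace is saturated.
\end{definition}

\begin{lemma}\label{lem:sep}
Suppose all path expressions are measurable. Then the state expressions and the path expressions are separable in the supremum norm.
\end{lemma}

\begin{proof}
Each construct is nonexpansive, for the supremum norm, in each of its arguments. This includes the parameters $h$ and $t$. So it suffices to take rational $t$ and to take $h$ from a countable dense set.
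\end{proof}

\subsection{Expressions on GSMPs}

The estimate below is a logical counterpart of the bound on delayed states in~\cite[Section~6]{GJP06}.

\begin{lemma}\label{lem:gsmp}
Every GSMP is regular. Moreover, all expressions are Borel, and every state expression satisfies
\begin{equation}\label{eq:flow}
|F(x)-F(x\ominus s)|\le ks\qquad(0\le s<\cT(x)).
\end{equation}
\end{lemma}

\begin{proof}
We prove the second sentence by induction. The only case that needs an argument is $F=\int G$, where $G$ is built from $\Box_{t_1}F_1,\dots,\Box_{t_n}F_n$ by $\min$ and composition. By~\eqref{eq:flow}, each $F_i$ is right-continuous along every trace. So the infimum in $\Box_{t_i}F_i$ can be restricted to rational times, and $G$ and $F$ are Borel.

Let $f$ start at $x$, and obtain $g$ by replacing the first term of $f$ with $x\ominus s$. This sends $P_x$ to $P_{x\ominus s}$, and $g(u)=f(u+s)$. Match time $u$ of $f$ with time $u'=\max(0,u-s)$ of $g$. This matching covers both graphs, and
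\[
|u-u'|+|F_i(f(u))-F_i(g(u'))|\le s .
\]
Indeed, the left side equals $s$ if $u\ge s$, and is at most $u+k(s-u)$ otherwise. So each $\Box_{t_i}F_i$ differs by at most $s$ at $f$ and $g$, and hence so does $G$. Integration gives~\eqref{eq:flow}.

Now take a sequence $(t_j,y_j)$ with bounded times in the graph of any trace. Pass to a subsequence whose times converge and lie in one interval $[T_i,T_{i+1})$. On it, $|F(y_j)-F(y_{j'})|\le|t_j-t_{j'}|$ for all $F$. A sufficiently late term of this subsequence serves as $(u,y)$. So every trace is saturated.
\end{proof}

\subsection{Expressions on cadlag Markov processes}

Here a state expression need not be continuous on $S$. We show that along traces it behaves as if it were. We use two results from the general theory of processes, for a filtration that satisfies the usual conditions.
\begin{itemize}
\item[(P1)] Let $Z$ be a bounded jointly measurable process. Its optional projection is the optional process $Y$, unique up to indistinguishability, such that $Y_T=E[Z_T\mid\cA_T]$ for all finite stopping times $T$. If $Z$ is almost surely right-continuous, so is $Y$. If $Z$ is almost surely cadlag, so is $Y$~\cite[VI.43, VI.47]{DM82}.
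\item[(P2)] Two predictable processes that agree almost surely at every predictable time $T$ with $0<T<\infty$ are indistinguishable on $(0,\infty)$. This follows from the predictable section theorem~\cite[IV.85]{DM78}.
\end{itemize}

Say that $F$ \emph{follows} $f$ if $t\mapsto F(f(t))$ is right-continuous and has left limit $F(f(t-))$ at every $t>0$.

\begin{lemma}\label{lem:markov}
Every cadlag Markov process is regular. Moreover, every state expression is Borel and, for every $x$, follows $P_x$-almost every trace.
\end{lemma}

\begin{proof}
We prove the second sentence by induction, together with measurability of path expressions. Propositions are continuous, and the cases of $\mathbf 1$, $\min$ and composition are immediate. Let $F=\int G$, with $G$ built from $\Box_{t_1}F_1,\dots,\Box_{t_n}F_n$. Let $\Omega_1$ be the set of traces that all the $F_i$ follow. It has full measure under every $P_x$ and is stable under both shifts.

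\emph{Measurability.} Define $G^0$ like $G$, but restrict each infimum to the point $(0,f(0-))$ and the points $(r,f(r))$ with $r$ rational. Then $G^0$ is Borel and equals $G$ on $\Omega_1$. So $G$ is measurable, and $F(x)=kE_xG^0$ is Borel.

\emph{The shifted expression is cadlag.} The process $Z_s(f)=kG^0(\theta_sf)$ is bounded and jointly measurable. We claim that for $f\in\Omega_1$ it is right-continuous, and that
\begin{equation}\label{eq:left}
Z_{s-}(f)=kG^0(\theta_{s-}f)\qquad(s>0).
\end{equation}
Fix $i$, and for a trace $g$ put $K(g)=\{(u,F_i(y)):(u,y)\in\Gr(g)\}\subseteq\mathbb R^2$. The value $(\Box_{t_i}F_i)(g)$ is the infimum over $K(g)$ of a fixed Lipschitz function. So it suffices to prove convergence of the sets $K(\cdot)$ in Hausdorff distance.

For $s'>s$, the set $K(\theta_sf)$ consists of $K(\theta_{s'}f)$ translated by $(s'-s,0)$, and of further points in
\[
[0,s'-s]\times\overline{F_i(f([s,s')))}.
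\]
As $s'\downarrow s$, these further points tend uniformly to $(0,F_i(f(s)))$. So does the point $(0,F_i(f(s')))$ of $K(\theta_{s'}f)$. Hence $K(\theta_{s'}f)\to K(\theta_sf)$.

For $s'<s$, the set $K(\theta_{s'}f)$ consists of $K(\theta_{s-}f)$ translated by $(s-s',0)$, and of further points in
\[
[0,s-s']\times\overline{F_i(f([s',s)))}.
\]
As $s'\uparrow s$, these tend uniformly to $(0,F_i(f(s-)))$, which lies in $K(\theta_{s-}f)$. Hence $K(\theta_{s'}f)\to K(\theta_{s-}f)$, and the claim is proved.

\emph{Projection.} Fix $x$ and put $Y_s=F(f(s))$. This process is optional, being a Borel function of a cadlag adapted process. By (M1) it is the optional projection of $Z$. By (P1) it is almost surely cadlag.

It remains to identify its left limits. Let $T$ be predictable with $0<T<\infty$, and let stopping times $T_j<T$ increase to $T$. The $\sigma$-algebras $\cA_{T_j}$ increase and generate $\cA_{T-}$. Also $Z_{T_j}\to Z_{T-}$ boundedly. Martingale convergence, \eqref{eq:left} and (M2) give, with the limit taken in $L^1$,
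\[
Y_{T-}=\lim_jE_x[Z_{T_j}\mid\cA_{T_j}]
=kE_x[G^0(\theta_{T-}f)\mid\cA_{T-}]=F(f(T-)).
\]
Both $Y_{s-}$ and $F(f(s-))$ are predictable processes. By (P2), $F$ follows almost every trace. This completes the induction.

\emph{Saturation.} The property of following a given trace is preserved by uniform limits. By Lemma~\ref{lem:sep}, almost every trace $g$ is therefore followed by all state expressions at once. Take a sequence with bounded times in $\Gr(g)$. It has a subsequence that is constant, or whose times decrease strictly to some $u$, or whose times increase strictly to some $u$. As the point $(u,y)$ take the constant term, $(u,g(u))$ or $(u,g(u-))$ respectively. In each case $F(y_j)\to F(y)$ for all $F$.
\end{proof}

\section{Functional characterization of the metrics}\label{sec:char}

\subsection{The Skorohod metrics}

Fix a regular process, $k$ and $\oplus$. Write $d=d_k^\oplus$, and let $D(f,g)=\sup_G|G(f)-G(g)|$, where $G$ ranges over path expressions.

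\begin{lemma}\label{lem:sound}
If $F$ is $m$-nonexpansive, then $\Box_tF$ is $J^\oplus(m)$-nonexpansive. Consequently $D\le J^\oplus(d)$ and $d\le\sup_nm^{(n)}$.
\end{lemma}

\begin{proof}
The function $(u,y)\mapsto|t-u|\oplus F(y)$ is nonexpansive for the distance $|u-u'|\oplus m(y,y')$. Its infima over two sets therefore differ by at most the Hausdorff distance between them. This proves the first statement. Since $\min$ and composition preserve nonexpansiveness, taking $m=d$ gives $D\le J^\oplus(d)$.

Propositions are $m^{(1)}$-nonexpansive. If $G$ is $J^\oplus(m^{(n)})$-nonexpansive, then $\int G$ is $m^{(n+1)}$-nonexpansive by the definition of $W$. By induction, a state expression with at most $n$ nested integrals is $m^{(n+1)}$-nonexpansive.
\end{proof}

\begin{lemma}\label{lem:traces}
If $f$ and $g$ are saturated, then $J^\oplus(d)(f,g)=D(f,g)$.
\end{lemma}

\begin{proof}
Let $(t,x)\in\Gr(f)$ and $\epsilon>0$. By Lemma~\ref{lem:sound} and symmetry, it suffices to find a point of $\Gr(g)$ within distance $D(f,g)+2\epsilon$ of $(t,x)$.

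Let $F_1,F_2,\dots$ be dense in the state expressions, and put
\[
H_n=\max_{i\le n}|F_i-F_i(x)| .
\]
These are state expressions. They vanish at $x$ and increase pointwise to $d(x,\cdot)$. Since $(\Box_tH_n)(f)=0$, we have $(\Box_tH_n)(g)\le D(f,g)$. Choose $(t_n,y_n)\in\Gr(g)$ with
\[
|t-t_n|\oplus H_n(y_n)\le D(f,g)+1/n .
\]
The times $t_n$ are bounded, so saturation provides a point $(u,y)\in\Gr(g)$ and a subsequence. For fixed $i$ we have $H_i\le H_n$ once $n\ge i$. Along the subsequence, therefore,
\[
|t-u|\oplus H_i(y)\le\limsup_n\bigl(|t-t_n|\oplus H_i(y_n)\bigr)+2\epsilon\le D(f,g)+2\epsilon .
\]
Letting $i\to\infty$ gives $|t-u|\oplus d(x,y)\le D(f,g)+2\epsilon$.
\end{proof}

\begin{theorem}\label{thm:main}
Consider a GSMP, a cadlag Markov process, or any other regular process. For every $0<k\le1$ and $\oplus\in\{\vee,+\}$,
\[
d_k^\oplus=m_k^\oplus=\sup_nm^{(n)} .
\]
Moreover, for all states $x,y$ there is a coupling $\rho$ of $P_x$ and $P_y$ such that
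\begin{equation}\label{eq:opt}
m_k^\oplus(x,y)=\max\Bigl(\pi(x,y),\ k\int J^\oplus(m_k^\oplus)\,d\rho\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sep}, we can apply Lemma~\ref{lem:dual} to the path expressions. Let $\rho$ be the coupling that it gives. Both traces are $\rho$-almost surely saturated, so Lemma~\ref{lem:traces} yields
\[
k\int J^\oplus(d)\,d\rho=k\int D\,d\rho
=\sup_G\bigl|({\textstyle\int}G)(x)-({\textstyle\int}G)(y)\bigr|\le d(x,y).
\]
Also $\pi\le d$. With~\eqref{eq:weak} we obtain
\begin{equation}\label{eq:chain}
\cF_k^\oplus(d)(x,y)\le\max\Bigl(\pi(x,y),\ k\int J^\oplus(d)\,d\rho\Bigr)\le d(x,y).
\end{equation}
Coinduction~\eqref{eq:coind} and Lemma~\ref{lem:sound} now give
\[
m_k^\oplus\le d\le\sup_nm^{(n)}\le m_k^\oplus .
\]
In particular $d$ is a fixed point. So equality holds throughout~\eqref{eq:chain}, which proves~\eqref{eq:opt}.
\end{proof}

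We call a coupling that satisfies~\eqref{eq:opt} \emph{optimal}. For GSMPs all path expressions are Borel. So the same proof applies, and gives the same metrics, if $W$ is defined with Borel test functions only.

\subsection{Comparison at equal times}

Chen, Clerc and Panangaden~\cite{CCP23,CCP25b} lift a pseudometric to traces by
\[
U_c(m)(f,g)=\sup_{t\ge0}c^t\,m(f(t),g(t)).
\]
Their trace metric is the fixed point in the next theorem, in the case where $k=1$, $c<1$, and the process is a Feller process with continuous traces and with $x\mapsto P_x$ weakly continuous.

\begin{theorem}\label{thm:sync}
Consider a cadlag Markov process, where (M2) may be omitted, and let $0<c,k\le1$. In the logic, replace $\Box_tF$ by the path expressions $f\mapsto c^tF(f(t))$ with $t$ rational. The resulting logical distance is the least fixed point of the functional that sends $m$ to
\[
(x,y)\mapsto\max\bigl(\pi(x,y),\ k\,W(U_c(m))(P_x,P_y)\bigr).
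\]
It is also the supremum of the iterates of this functional from $0$.
\end{theorem}

\begin{proof}
All expressions are now Borel. Lemmas~\ref{lem:sep} and~\ref{lem:sound} hold with $U_c$ in place of $J^\oplus$, because $f\mapsto c^tF(f(t))$ is $U_c(m)$-nonexpansive whenever $F$ is $m$-nonexpansive.

We show by induction that each state expression is almost surely right-continuous along the trace. Let $F=\int G$. The process $Z_s=kG(\theta_sf)$ is a continuous function of finitely many terms $F_i(f(s+t_i))$, so it is almost surely right-continuous. Its optional projection is $F(f(s))$ by (M1), and (P1) completes the step.

By separability, almost surely all state expressions are right-continuous along the trace. For two such traces,
\[
U_c(d)(f,g)=\sup_F\ \sup_{t\in\mathbb Q,\,t\ge0}c^t\,|F(f(t))-F(g(t))|\le D(f,g).
\]
This takes the place of Lemma~\ref{lem:traces}, and the proof of Theorem~\ref{thm:main} applies unchanged.
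\end{proof}

\section{Comparison of uniformities}\label{sec:unif}

We return to the two metrics of~\cite{GJP06}. Theorem~\ref{thm:main} says that
\[
m_k=m_k^\vee=d_k^\vee\qquad\text{and}\qquad d_k=d_k^+=m_k^+ .
\]
Both are fixed points, so we can compare them by coinduction. In this section the process is any regular process.

\begin{theorem}\label{thm:modulus}
For $0<k<1$ and every integer $n\ge0$,
\[
m_k\le d_k\le n\,m_k+k^n .
\]
Consequently $d_k\le m_k\bigl(2+\log_{1/k}(1/m_k)\bigr)$, where the right side is read as $0$ when $m_k=0$. In particular $d_k$ and $m_k$ induce the same uniformity.
\end{theorem}

\begin{proof}
We have $\cF_k^\vee(d_k)\le\cF_k^+(d_k)=d_k$, so $m_k\le d_k$ by coinduction.

The upper bound is trivial for $n=0$. Assume it for $n$. Then
\[
|t-u|+d_k(x,y)\le(n+1)\bigl(|t-u|\vee m_k(x,y)\bigr)+k^n ,
\]
and so $J^+(d_k)\le(n+1)J^\vee(m_k)+k^n$. Apply~\eqref{eq:weak} with a coupling that is optimal for $m_k$. This gives
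\[
k\,W(J^+(d_k))(P_x,P_y)\le(n+1)m_k(x,y)+k^{n+1}.
\]
Since $\pi\le m_k$ and $d_k=\cF_k^+(d_k)$, the bound holds for $n+1$.

If $m_k(x,y)>0$, take $n=\lceil\log_{1/k}(1/m_k(x,y))\rceil$. Otherwise let $n\to\infty$.
\end{proof}

According to~\cite[Section~7]{GJP06}, the uniformity of $m_k$ on a GSMP is the same for all $k<1$. Optimal couplings give a quantitative form of this statement too.

\begin{theorem}
Let $0<k\le l<1$ and $\gamma=\log l/\log k$. Then $m_k\le m_l\le m_k^{\gamma}$.
\end{theorem}

\begin{proof}
The first inequality follows from $\cF_k^\vee\le\cF_l^\vee$. Since $0<\gamma\le1$, the power $m_k^\gamma$ is a pseudometric, and $\pi\le m_k\le m_k^\gamma$. Only time differences $r\le1$ matter in the definition of $J^\vee$, and these satisfy $r\le r^\gamma$. Hence $J^\vee(m_k^\gamma)\le J^\vee(m_k)^\gamma$. Let $\rho$ be optimal for $m_k$. By~\eqref{eq:weak}, Jensen's inequality and $l=k^\gamma$,
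\[
l\,W(J^\vee(m_k^\gamma))(P_x,P_y)\le\Bigl(k\int J^\vee(m_k)\,d\rho\Bigr)^{\gamma}\le m_k(x,y)^\gamma .
\]
So $\cF_l^\vee(m_k^\gamma)\le m_k^\gamma$, and coinduction applies.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples are finite GSMPs with continuous densities and one proposition, whose value we call the \emph{label}. The lower bounds on $d_k$ come from the following lemma. It says that a trace gains nothing by waiting before it matches a jump.

\begin{lemma}\label{lem:wait}
Let $g$ be a trace of a GSMP, let $0\le a\le b$, and suppose $\cT(g(b))\ge1$. Let $x$ be a state whose label differs from that of $g(u)$ for all $u<b$. Then for every $u\ge0$,
\[
|a-u|+d_k(x,g(u))\ge\min\bigl(1,\ b-a+d_k(x,g(b))\bigr).
\]
In particular, $J^+(d_k)(f,g)\ge d_k(f(0),g(0))$ whenever $\cT(g(0))\ge1$.
\end{lemma}

\begin{proof}
The left side is at least $1$ if $u<b$ or $u\ge b+1$. If $u=b+s$ with $0\le s<1$, then by~\eqref{eq:flow} it is at least $b-a+s+d_k(x,g(b))-ks$. For the last statement take $a=b=0$.
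\end{proof}

\subsection{The logarithm is necessary}

The construction nests a familiar pair of processes: one tosses a coin early and the other tosses it late (compare~\cite{HK84}). At each level we add a delay equal to the error in state inherited from the level below. The maximum absorbs these delays, while the sum accumulates them.

\begin{theorem}\label{thm:sharp}
Let $0<k\le1$ and $\lambda=k/(2-k)$. For every $N\ge0$ and $0<\delta\le1/(N+1)$, some finite GSMP has generalized states $x,y$ with
\[
m_k(x,y)=k\lambda^N\delta
\qquad\text{and}\qquad
d_k(x,y)\ge(N+1)\,m_k(x,y).
\]
\end{theorem}

\begin{proof}
\emph{Timed trees.} The term $\ell^\infty$ shows the label $\ell$ forever. The term $\ell[\tau]\mu$ shows $\ell$ for time $\tau>0$, and then moves to a term drawn from the finitely supported distribution $\mu$.

A finite set of terms is realized by a GSMP as follows. The locations are the nodes of the syntax trees, and all rates are $1$. Each inner node owns a clock. Its initial value is the sum of the durations on the branch from the root to that node, inclusive. The clocks of an inner node are its own and those of its inner descendants. Its own clock therefore expires first, and triggers the move given by $\mu$; the moves for the other clocks are arbitrary. A leaf has one private clock, which is set from a continuous density on $[1,2]$ and leads back to the leaf.

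By induction on expressions, the value of a state expression at a reachable generalized state depends only on the term that remains to be executed. By Theorem~\ref{thm:main}, two such states with the same remaining term are at distance $0$ for both $m_k$ and $d_k$. We may therefore name states by terms.

Put $\delta_n=\lambda^n\delta$, and
\[
x_0=0[1]1^\infty,\qquad y_0=0[1+\delta_0]1^\infty .
\]
For $1\le n\le N$ put
\begin{gather*}
u_n=1[1]x_{n-1},\qquad v_n=1[1]y_{n-1},\qquad w_n=1[1](\tfrac12x_{n-1}+\tfrac12y_{n-1}),\\
x_n=0[1](\tfrac12u_n+\tfrac12v_n),\qquad y_n=0[1+\delta_n]w_n .
\end{gather*}
For $z=\ell[\tau]\mu$ and $0<s\le1$, write $z^s=\ell[s\tau]\mu$.

\emph{The value of $m_k$.} Let $m^{(j)}$ be the iterates of $\cF_k^\vee$. We prove the following by induction on $n$.
\begin{itemize}
\item[$(A_n)$] Some coupling of $P_{x_n}$ and $P_{y_n}$ has $J^\vee(m_k)\le\delta_n$ almost surely.
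\end{itemize}
Let $n\ge1$ and assume $(A_{n-1})$. We first show, by induction on $j$, that $m^{(j)}(u_n^s,w_n^s)\le\delta_n$ for all $s$. Couple the traces of $u_n^s$ and $w_n^s$ as follows. If $w_n^s$ moves to $x_{n-1}$, let the two continue identically. Otherwise use the coupling of $(A_{n-1})$. Match the first phases at equal times. Then $J^\vee(m^{(j)})$ is at most $\delta_n$ in the first case, and at most $\delta_{n-1}$ in the second. Hence
\[
m^{(j+1)}(u_n^s,w_n^s)\le\tfrac k2(\delta_n+\delta_{n-1})=\delta_n .
\]
By Theorem~\ref{thm:main}, $m_k(u_n^s,w_n^s)\le\delta_n$. In the same way, $m_k(v_n^s,w_n^s)\le\delta_n$.

Now couple the traces of $x_n^s$ and $y_n^s$ so that both reach the same one of $x_{n-1},y_{n-1}$, and then continue identically. In the first phase match $x_n^{s'}$ with $y_n^{s'}$, for $0<s'\le s$. Afterwards match time $t$ with time $t+s\delta_n$. Matched times differ by at most $\delta_n$. After the first phase, matched states are within $\delta_n$ for $m_k$, by the previous paragraph. So for every pseudometric $m\le m_k$, almost surely
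\begin{equation}\label{eq:phase}
J^\vee(m)\le\max\Bigl(\delta_n,\ \sup_{s'}m(x_n^{s'},y_n^{s'})\Bigr).
\end{equation}
The same matching gives~\eqref{eq:phase} for $n=0$. Using~\eqref{eq:phase} with $m=m^{(j)}$, induction on $j$ shows that $m^{(j)}(x_n^s,y_n^s)\le\delta_n$ for all $j$ and $s$. The same bound then holds for $m_k$, and~\eqref{eq:phase} with $m=m_k$ gives $(A_n)$.

Thus $m_k(x_N,y_N)\le k\delta_N$. The first changes of label occur at times $1$ and $1+\delta_N$, so $J^\vee(m_k)\ge\delta_N$ almost surely under every coupling. By~\eqref{eq:opt}, $m_k(x_N,y_N)=k\delta_N$.

\emph{The lower bound on $d_k$.} Distances between points of graphs now refer to $|t-u|+d_k(x,y)$. Put $\Delta_n=(n+1)\delta_n$, which is at most $1$. We prove the following by induction on $n$.
\begin{itemize}
\item[$(B_n)$] For all runs $f$ of $x_n$ and $g$ of $y_n$, the point $(1,f(1))$ is at distance at least $\Delta_n$ from $\Gr(g)$.
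\end{itemize}
For $n=0$ this follows from the labels. Assume $(B_{n-1})$, and put $e=d_k(u_n,w_n)$. Let $f$ and $g$ be runs of $u_n$ and $w_n$. Lemma~\ref{lem:wait} gives $J^+(d_k)(f,g)\ge e$. With probability $\frac12$, $g$ moves to $y_{n-1}$. In that case $(2,f(2))$ is at distance at least $\Delta_{n-1}$ from $\Gr(g)$. This follows from $(B_{n-1})$, since points of $\Gr(g)$ before time $1$ are more than $1$ away. By~\eqref{eq:opt},
\[
e\ge\tfrac k2(e+\Delta_{n-1}),\qquad\text{that is,}\qquad e\ge\lambda\Delta_{n-1}.
\]
The same bound holds for $d_k(v_n,w_n)$. There one uses the point $(2,g(2))$, on the event that $g$ moves to $x_{n-1}$.

For a run $f$ of $x_n$ we have $f(1)\in\{u_n,v_n\}$. Apply Lemma~\ref{lem:wait} with $a=1$ and $b=1+\delta_n$. It bounds the distance in $(B_n)$ below by $\min(1,\delta_n+\lambda\Delta_{n-1})=\Delta_n$, as required.

Finally, $(B_N)$ and~\eqref{eq:opt} give $d_k(x_N,y_N)\ge k\Delta_N=(N+1)k\delta_N$.
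\end{proof}

So no inequality $d_k\le Cm_k$ holds for all finite GSMPs. In particular, the inequality $d_k\le m_k$, which appears as a step in~\cite[Section~9]{GJP06}, can fail. Theorem~\ref{thm:modulus} shows that the conclusion drawn there is nevertheless correct.

\begin{corollary}
Fix $0<k<1$. Let $\omega_k(r)$ be the supremum of $d_k(x,y)$ over all finite GSMPs and all pairs with $m_k(x,y)\le r$. Then, as $r\downarrow0$,
\[
\bigl(\tfrac12-o(1)\bigr)\,r\log_{1/k}\frac1r\ \le\ \omega_k(r)\ \le\ \bigl(1+o(1)\bigr)\,r\log_{1/k}\frac1r .
\]
\end{corollary}

\begin{proof}
For the upper bound, use Theorem~\ref{thm:modulus} with $n=\lceil\log_{1/k}(1/r)\rceil$. For the lower bound, let $N$ be the largest integer with $r\le k\lambda^N/(N+1)$, and take $\delta=r/(k\lambda^N)$ in Theorem~\ref{thm:sharp}. This gives $\omega_k(r)\ge(N+1)r$, where $N\sim\log(1/r)/\log(1/\lambda)$. Since $k(2-k)\le1$, we have $\lambda\ge k^2$, and the bound follows.
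\end{proof}

\subsection{Two clocks without discount}

Consider a GSMP with locations $0$ and $1$, each labelled by its name. Both locations have the same two clocks, running at rate $1$. When either clock expires, the location flips and that clock is reset. All resets use one continuous density, which is positive exactly on $(11,13)$.

Write $\langle\ell,a,e\rangle$ for a generalized state with location $\ell$ and clock values $a$ and $a+e$, where $a,e>0$. We call $e$ the \emph{gap}. Nothing below depends on which clock has the smaller value.

\begin{theorem}\label{thm:undisc}
Let $0<\delta<1$, $x=\langle0,1,6\rangle$ and $y=\langle0,1,6+\delta\rangle$. Then
\[
m_1(x,y)\le\delta\qquad\text{and}\qquad d_1(x,y)=1 .
\]
So $m_1$ and $d_1$ induce different topologies, and hence different uniformities.
\end{theorem}

\begin{proof}
\emph{The upper bound.} For $z=\langle\ell,a,e\rangle$ and $z'=\langle\ell,a',e'\rangle$, put $b=a+e$, $b'=a'+e'$ and
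\[
q(z,z')=\min\bigl(1,\ \osc(0,a'-a,b'-b)\bigr),
\]
where $\osc$ is the maximum minus the minimum. Put $q=1$ between different locations. Since $\osc$ is a seminorm, $q$ is a pseudometric. Also $q\ge\pi$ and $q(x,y)=\delta$. By coinduction it suffices to show that $\cF_1^\vee(q)\le q$.

Suppose $q(z,z')<1$. Let $I$ be the smallest interval that contains $0$, $a'-a$ and $b'-b$. Its length is $q(z,z')$. Couple the two runs by using the same value $\xi_j$ for the $j$th reset in each. Let $a_j<b_j$ be the absolute expiry times pending after $j$ events of the first run. Then $(a_0,b_0)=(a,b)$ and
\[
a_{j+1}=\min(a_j+\xi_{j+1},b_j),\qquad b_{j+1}=\max(a_j+\xi_{j+1},b_j).
\]
This is the two-server recursion of Kiefer and Wolfowitz~\cite{KW55}. Define $a_j',b_j'$ likewise for the second run. Both $\min$ and $\max$ are monotone and commute with translations. So $a_j'-a_j\in I$ and $b_j'-b_j\in I$ for all $j$.

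Put $a_{-1}=a_{-1}'=0$, and match $[a_{j-1},a_j)$ affinely with $[a_{j-1}',a_j')$. Matched times $t,t'$ satisfy $t'-t\in I$, and hence $|t'-t|\le q(z,z')$. The states at these times have the same location, and their $q$-distance is at most
\[
\osc(t'-t,\ a_j'-a_j,\ b_j'-b_j)\le q(z,z').
\]
So $J^\vee(q)\le q(z,z')$ almost surely, and~\eqref{eq:weak} gives $\cF_1^\vee(q)\le q$.

\emph{The lower bound.} Write $d=d_1$, and let $z,z'$ be as above. Their first changes of label occur at times $a$ and $a'$. So~\eqref{eq:opt} gives
\begin{equation}\label{eq:first}
d(z,z')\ge\min(1,|a-a'|).
\end{equation}
Call the pair $z,z'$ \emph{good} if $a,a'\ge1$, both gaps lie in $[2,10]$, and at least one gap lies in $[4,8]$. For a good pair, let $\xi$ and $\xi'$ be the first reset values in the two runs. The states after the first events are
\[
z_\xi=\langle1-\ell,\ e,\ \xi-e\rangle,\qquad z'_{\xi'}=\langle1-\ell,\ e',\ \xi'-e'\rangle .
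\]
Let $\rho$ be an optimal coupling for $d$ at $(z,z')$. Lemma~\ref{lem:wait} gives $J^+(d)\ge d(z,z')$ almost surely. Since $k=1$, \eqref{eq:opt} gives $\int J^+(d)\,d\rho\le d(z,z')$. Hence $J^+(d)=d(z,z')$ almost surely. Now apply Lemma~\ref{lem:wait} to the earlier of the two first jumps. This shows that, $\rho$-almost surely,
\begin{equation}\label{eq:step}
d(z,z')\ge\min\bigl(1,\ |a-a'|+d(z_\xi,z'_{\xi'})\bigr).
\end{equation}

We claim that for every $n\ge0$, all good pairs satisfy
\begin{equation}\label{eq:claim}
d(z,z')\ge\min\bigl(1,\ |a-a'|+n|e-e'|\bigr).
\end{equation}
The case $n=0$ is~\eqref{eq:first}. Assume~\eqref{eq:claim} for $n$, and take a good pair. By~\eqref{eq:first} and symmetry we may suppose that $\Delta=e'-e>0$. If $\Delta\ge1$, then~\eqref{eq:first} gives $d(z_\xi,z'_{\xi'})=1$, and~\eqref{eq:step} gives $d(z,z')=1$.

Suppose $\Delta<1$. Then $e,e'\in[3,9]$, so both new gaps lie in $[2,10]$. Fix $0<\epsilon<1$, and choose an event as follows.
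\begin{itemize}
\item If $e'>6$, then $5<e\le8$. Take the event $\xi>13-\epsilon$. On it, $\xi-e\in[4,8]$.
\item If $e'\le6$, then $4\le e'\le6$. Take the event $\xi'<11+\epsilon$. On it, $\xi'-e'\in[4,8]$.
\end{itemize}
The chosen event concerns only one of the two runs, so it has positive probability under any coupling. On this event the pair $z_\xi,z'_{\xi'}$ is good. Its smaller clocks differ by $\Delta$, and its gaps satisfy
\[
(\xi-e)-(\xi'-e')=\Delta+\xi-\xi'\ge\Delta-\epsilon .
\]
By~\eqref{eq:step} and the induction hypothesis,
\[
d(z,z')\ge\min\bigl(1,\ |a-a'|+\Delta+n(\Delta-\epsilon)\bigr).
\]
Letting $\epsilon\downarrow0$ proves~\eqref{eq:claim} for $n+1$.

The pair $x,y$ is good and its gaps differ. So~\eqref{eq:claim} gives $d_1(x,y)=1$.
\end{proof}

\section{Conclusions}

The bisimulation metric of~\cite{GJP06} is exactly the distance of a real-valued modal logic, once the modality combines errors in time and state in the same way as the metric does. This needs no discount, and it holds for cadlag Markov processes as well as GSMPs. The original logic determines the metric up to a logarithmic factor when $k<1$. When $k=1$ it need not even induce the same topology.

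Some questions remain. Our upper and lower bounds on $\omega_k$ differ by a factor of two. The GSMPs in Theorem~\ref{thm:sharp} grow with $N$, so we have not decided whether $d_k/m_k$ is bounded on each fixed finite GSMP when $k<1$. Finally, for Markov processes with jumps, our proof of saturation uses the left limits in the graph. They are not needed for GSMPs, and it would be useful to know for which other processes they can be dropped.

\begin{thebibliography}{WSPK18}

\bibitem[CCP23]{CCP23}
L.~Chen, F.~Clerc and P.~Panangaden.
Behavioural pseudometrics for continuous-time diffusions.
arXiv:2312.16729.

\bibitem[CCP25a]{CCP25a}
L.~Chen, F.~Clerc and P.~Panangaden.
A behavioural pseudometric for continuous-time Markov processes.
In \emph{FoSSaCS}, 2025. arXiv:2501.13008.

\bibitem[CCP25b]{CCP25b}
L.~Chen, F.~Clerc and P.~Panangaden.
Two behavioural pseudometrics for continuous-time Markov processes.
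arXiv:2511.21621.

\bibitem[DGJP04]{DGJP04}
J.~Desharnais, V.~Gupta, R.~Jagadeesan and P.~Panangaden.
Metrics for labelled Markov processes.
\emph{Theoretical Computer Science}, 318(3):323--354, 2004.

\bibitem[DM78]{DM78}
C.~Dellacherie and P.-A.~Meyer.
\emph{Probabilities and Potential}. North-Holland, 1978.

\bibitem[DM82]{DM82}
C.~Dellacherie and P.-A.~Meyer.
\emph{Probabilities and Potential B: Theory of Martingales}. North-Holland, 1982.

\bibitem[Fah22]{Fah22}
U.~Fahrenberg.
A generic approach to quantitative verification.
arXiv:2204.11302.

\bibitem[FGH+23]{FGH23}
J.~Forster, S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild.
Quantitative Hennessy--Milner theorems via notions of density.
In \emph{CSL}, 2023.

\bibitem[GJP06]{GJP06}
V.~Gupta, R.~Jagadeesan and P.~Panangaden.
Approximate reasoning for real-time probabilistic processes.
\emph{Logical Methods in Computer Science}, 2(1:4):1--23, 2006.

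\bibitem[HK84]{HK84}
D.~N. Hoover and H.~J. Keisler.
Adapted probability distributions.
\emph{Transactions of the AMS}, 286:159--201, 1984.

\bibitem[HMP05]{HMP05}
T.~A. Henzinger, R.~Majumdar and V.~S. Prabhu.
Quantifying similarities between timed systems.
In \emph{FORMATS}, 2005.

\bibitem[Kni75]{Kni75}
F.~B. Knight.
A predictive view of continuous time processes.
\emph{Annals of Probability}, 3:573--596, 1975.

\bibitem[KW55]{KW55}
J.~Kiefer and J.~Wolfowitz.
On the theory of queues with many servers.
\emph{Transactions of the AMS}, 78:1--18, 1955.

\bibitem[LBK25]{LBK25}
D.~Luckhardt, H.~Beohar and C.~Kupke.
Expressivity of bisimulation pseudometrics over analytic state spaces.
In \emph{CALCO}, 2025. arXiv:2505.23635.

\bibitem[vBW05]{vBW05}
F.~van Breugel and J.~Worrell.
A behavioural pseudometric for probabilistic transition systems.
\emph{Theoretical Computer Science}, 331(1):115--142, 2005.

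\bibitem[Vil09]{Vil09}
C.~Villani.
\emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[Whi80]{Whi80}
W.~Whitt.
Continuity of generalized semi-Markov processes.
\emph{Mathematics of Operations Research}, 5(4):494--501, 1980.

\bibitem[WSPK18]{WSPK18}
P.~Wild, L.~Schr\"oder, D.~Pattinson and B.~K\"onig.
A van Benthem theorem for fuzzy modal logic.
In \emph{LICS}, 2018.

\end{thebibliography}

\end{document}
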